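\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\pt{\partial_t}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\Hd{\mathcal H^{d-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[Integral varifold solutions to Navier-Stokes/Mean Curvature Flow]{Global integral varifold solutions to the three-dimensional Navier-Stokes/Mean Curvature Flow system}
\author{Claude}
\date{Autonomous unpublished manuscript}

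\begin{abstract}
In the Navier-Stokes/Mean Curvature Flow system, two Newtonian fluids are separated by an interface which carries surface tension and moves by advection and by mean curvature. In three dimensions, global solutions were known only in a De Giorgi sense, with possibly non-integer multiplicities and with an energy inequality in place of the law of motion. We prove that, in dimensions two and three and for arbitrary viscosities, suitable weak solutions of the Navier-Stokes/Allen-Cahn system subconverge, globally in time and unconditionally, to integral varifold solutions whose phases satisfy the law of motion as an identity. In three dimensions with equal viscosities, we show that Brakke's inequality holds outside a closed set of zero one-dimensional parabolic Hausdorff measure. Finally, we prove weak-strong uniqueness for different viscosities.
\end{abstract}

\maketitle

\section{Introduction}

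The films of a dry foam are pulled by surface tension and dragged along by the surrounding gas. They are also permeable, so they slip relative to the gas at a speed proportional to their curvature. With two phases, this leads to the Navier-Stokes/Mean Curvature Flow system.

We work on the flat torus $\T^d$, $d=2,3$. The first fluid fills a set $\mathcal A(t)$ with indicator $\chi$, boundary $\I(t)$, inner normal $n_\I$, normal speed $V_\I$ and mean curvature vector $H_\I$. The velocity $v$ and the pressure $\pi$ solve
\begin{align}
\pt v+\Div(v\otimes v)-\Div(\nu(\chi)Dv)+\nabla\pi&=H_\I\,\Hd\llcorner\I(t),\qquad \Div v=0,\label{NS}\\
V_\I&=(v+H_\I)\cdot n_\I\quad\text{on }\I(t).\label{MCF}
\end{align}
Here $Dv$ is the symmetric gradient and $\nu(\chi)=\nu_1\chi+\nu_2(1-\chi)$ with $\nu_1,\nu_2>0$. As in \cite{P}, surface tension and permeability equal one. Smooth solutions satisfy
\[
\frac{d}{dt}\Big(\frac12\int|v|^2dx+\Hd(\I(t))\Big)=-\int\nu(\chi)|Dv|^2dx-\int_{\I(t)}|H_\I|^2d\Hd .
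\]
The diffuse counterpart is the Navier-Stokes/Allen-Cahn system
\begin{equation}\label{AC}
\begin{gathered}
\pt v+\Div(v\otimes v)-\Div(\nu(\varphi)Dv)+\nabla\pi=w\nabla\varphi,\qquad\Div v=0,\\
\pt\varphi+v\cdot\nabla\varphi=-w/\eps,\qquad w=-\eps\Delta\varphi+W'(\varphi)/\eps,
\end{gathered}
\end{equation}
where $W(\varphi)=18\varphi^2(1-\varphi)^2$, so that $\int_0^1\sqrt{2W}=1$.

Local strong solutions of \eqref{NS}--\eqref{MCF} are constructed in \cite{AM}. As long as a smooth solution exists, convergence of \eqref{AC} for well-prepared data is proved in \cite{AF,AFLM,HLi}. Global results are fewer. Liu, Sato and Tonegawa \cite{LST} treated power-law fluids with exponent larger than $(d+2)/2$, which excludes Newtonian fluids. Liu and Tonegawa \cite{LT1} constructed planar Brakke flows transported by a prescribed field of finite energy, and Tashiro \cite{Ta} showed that these are generalized BV flows.

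For the Newtonian system there are two global existence theorems, and they are the results closest to ours. Poiatti \cite{P} constructed De Giorgi varifold solutions for $d=2,3$ by minimizing movements, and proved weak-strong uniqueness when $\nu_1=\nu_2$. In his solutions \eqref{MCF} is encoded only in a dissipation inequality. He left open the integrality of the varifolds, the unconditional limit of \eqref{AC}, and weak-strong uniqueness for $\nu_1\ne\nu_2$. Liu and Tonegawa \cite{LT2} then proved, for $d=2$ and constant viscosity, that \eqref{AC} converges to an integral Brakke flow whose phases satisfy \eqref{MCF}. Their proof rests on a bound for the space-time integral of $|v|^2$ over the diffuse interface. In the plane this bound follows from the energy by a critical trace inequality. In three dimensions the transport is supercritical and no such bound is known.

Our first result settles the three-dimensional case (see Theorem \ref{thm1}).

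\begin{theorem*}[Integral varifold solutions]
Let $d\in\{2,3\}$ and $\nu_1,\nu_2>0$. For all data $\chi_0\in BV(\T^d;\{0,1\})$ and $v_0\in L^2_\sigma$ there is a global De Giorgi varifold solution whose varifolds are integral, whose phase satisfies $\pt\chi+(v+H)\cdot\nabla\chi=0$, and which obeys a local energy inequality. It is obtained as a limit of solutions of \eqref{AC}.
\end{theorem*}

Integrality comes from the theorem of R\"oger and Sch\"atzle \cite{RS}, as in \cite{Sa,MR,LT2}. We also use the local balance of the total energy, in which the work of the capillary force cancels; in the plane, \cite{LT2} uses it to derive Brakke's inequality. Here we base the whole compactness argument on this balance, because its interfacial flux is only \emph{linear} in $v$. The new estimate which controls that flux is a bound for the Allen-Cahn energy density in $L^2_tH^{-\beta}_x$ with $\beta<1$ (Lemma \ref{neg}). The law of motion follows because the space-time energy flux is tangent to the phase boundary. This step adapts an idea used for $L^2$-flows in \cite{MR,ST,Ta} to a velocity which is merely integrable.

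Brakke's inequality contains the product $H\cdot v$, which is not known to be integrable when $d=3$. We recover the inequality outside a small set (see Theorem \ref{thm2}).

\begin{theorem*}[Brakke's inequality]
If $d=3$ and $\nu_1=\nu_2$, these solutions are Brakke flows with velocity $H+v^\perp$ outside a closed set of zero one-dimensional parabolic Hausdorff measure. This set is bounded in time.
\end{theorem*}

The proof follows the scheme of Caffarelli, Kohn and Nirenberg \cite{CKN}, in the compactness form of Lin \cite{Lin}. The system is invariant under the Navier-Stokes scaling if the multiplicity of the interface is rescaled too. At small energy it decouples into the heat equation and the mean curvature flow, and Huisken's monotonicity formula \cite{Hu} provides the decay.

Our last result holds in the whole class of \cite{P} (see Theorem \ref{thm3}).

\begin{theorem*}[Weak-strong uniqueness]
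For any $\nu_1,\nu_2>0$, a classical solution is unique and stable among De Giorgi varifold solutions.
\end{theorem*}

We use the relative entropy method of \cite{FH,HLa,HLi,P}. The idea of compensating the jump of the velocity gradient by a corrector is due to Fischer and Hensel \cite{FH}, who treated impermeable interfaces. In our setting the dissipation of curvature allows a simpler corrector, which is linear in the difference of the phase indicators.

We do not prove that the exceptional set is empty, nor that solutions are smooth outside it. Brakke's inequality for $d=3$ and $\nu_1\neq\nu_2$ also remains open.

\subsection*{Structure of the paper}
Section \ref{prelim} collects notation and known tools, and Section \ref{mres} contains the precise statements. The three theorems are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}.

\section{Preliminaries}\label{prelim}

We take $\T^d=\R^d/\mathbb Z^d$; the period plays no role. The spaces $L^2_\sigma$ and $H^1_\sigma$ consist of divergence-free fields with mean zero, and $\mathbb P$ is the projection onto $L^2_\sigma$. On $H^1_\sigma$ we have Korn's identity $\|\nabla v\|_2^2=2\|Dv\|_2^2$. We write $\|\cdot\|_q$ for spatial Lebesgue norms and $L^aL^q$ for $L^a_tL^q_x$. Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $(\Div M)_i=\partial_jM_{ij}$. Integrals without a measure are Lebesgue integrals. By $S_r$ we denote spatial convolution with a standard radial mollifier supported in $B_r$.

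We set $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$. The parabolic Hausdorff measure is $\mathcal P^1(M)=\lim_{\delta\to0}\inf\{\sum r_i: M\subset\bigcup Q_{r_i}(z_i),\ r_i<\delta\}$.

\subsection{Measures and varifolds}
An oriented varifold is a finite measure $\mu\ge0$ in the variables $(x,p)\in\T^d\times\mathbb S^{d-1}$. Its mass $\omega$ is its first marginal. It has mean curvature $H$ if
\begin{equation}\label{fv}
\int(I-p\otimes p):\nabla\eta\,d\mu=-\int H\cdot\eta\,d\omega\qquad\text{for all }\eta\in C^1 .
\end{equation}
It is \emph{integral} if $\omega$ is $\Hd$ restricted to a countably rectifiable set and weighted by an integer multiplicity, and if $p=\pm n(x)$ holds $\mu$-a.e., where $n$ is a unit normal of that set. We then write $v^\perp=(v\cdot n)n$. By Brakke's theorem \cite[5.8]{Br}, $H=H^\perp$ for integral varifolds.

The next two lemmas are versions of the monotonicity formula and of Adams' trace inequality \cite{AH}.

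\begin{lemma}\label{mono}
Let $\mu$ be an oriented varifold in $B_R$ with $H\in L^2(\omega)$, and let $0<\theta\le1$. Then
\begin{align}
\omega(B_{\theta R})&\le C\theta^2\omega(B_R)+C\theta R\int_{B_R}|H|\,d\omega&&\text{if }d=3,\label{m1}\\
\omega(B_{\theta R})&\le C\theta^{d-3/2}\Big(\omega(B_R)+R^2\int_{B_R}|H|^2d\omega\Big)&&\text{if }d=2,3.\label{m2}
\end{align}
\end{lemma}
\begin{proof}
Let $d=3$, $R=1$ and $\theta\le\frac12$. Take $\eta=\zeta x/(|x|^2+\theta^2)$ in \eqref{fv}, with a cutoff $\zeta$ equal to one on $B_{1/2}$. Then $|\eta|\le1/(2\theta)$ and $(I-p\otimes p):\nabla\eta\ge2\zeta\theta^2(|x|^2+\theta^2)^{-2}-C$. This gives \eqref{m1}. By Young's inequality, $\omega(B_{\theta r})\le C\theta^2\omega(B_r)+Cr^2\int_{B_1}|H|^2d\omega$ for $r\le1$. Iterating with a fixed $\theta$ such that $C\theta^2\le\frac12\theta^{3/2}$ gives \eqref{m2}. For $d=2$, apply this to the product of $\mu$ with a line.
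\end{proof}

\begin{lemma}\label{trace}
Let $\gamma>0$, and let $\lambda$ be a measure with $\lambda(B_r(x))\le Kr^{d-2+\gamma}$ for all $x$ and all $r\le\frac14$. For $h\in H^1$, the functions $S_{2^{-j}}h$ converge $\lambda$-a.e. and in $L^2(\lambda)$. The limit, still denoted by $h$, satisfies
\[
\int|h|^2d\lambda\le C_\gamma Kr^\gamma\big(r^{-2}\|h\|_2^2+\|\nabla h\|_2^2\big)\qquad\text{for all }r\le\tfrac14 .
\]
\end{lemma}
\begin{proof}
We have $|S_rh(x)|^2\le Cr^{-d}\int_{B_r(x)}|h|^2$ and $|S_rh(x)-S_{r/2}h(x)|^2\le Cr^{2-d}\int_{B_r(x)}|\nabla h|^2$. Integrate with respect to $\lambda$, use Fubini's theorem, and sum the $L^2(\lambda)$ norms over dyadic radii.
\end{proof}

For a measurable family $(\mu_t)$ with bounded masses $\omega_t$, we write $d\omega=d\omega_t\,dt$. If $H\in L^2(\omega)$, the two lemmas give
\begin{equation}\label{tr}
\int|h|^2d\omega_t\le C\Theta(t)\|h\|_{H^1}^2,\qquad\Theta(t):=1+\omega_t(\T^d)+\int|H|^2d\omega_t,
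\end{equation}
with $\Theta\in L^1(0,T)$. Hence every $v\in L^2(0,T;H^1)$ has a trace in $L^1(\omega)$, and $S_rv\to v$ in $L^1(\omega)$.

\subsection{Diffuse interfaces}
For $\varphi\in H^2(\T^d)$ and $w$ as in \eqref{AC}, put
\[
e=\frac\eps2|\nabla\varphi|^2+\frac{W(\varphi)}\eps,\quad N=\eps\nabla\varphi\otimes\nabla\varphi,\quad f=w\nabla\varphi,\quad E_\eps=\int e,\quad\Lambda_\eps=\int\frac{w^2}\eps .
\]
Then
\begin{equation}\label{stress}
f=\Div(eI-N),\qquad|N|=\operatorname{tr}N\le2e,\qquad|f|^2=\frac{w^2}{\eps}\operatorname{tr}N .
\end{equation}

\begin{theorem}[R\"oger-Sch\"atzle {\cite[Sections 4 and 5]{RS}}]\label{RS}
Let $d\in\{2,3\}$ and $\eps_k\to0$. Let $\varphi_k\in H^2(\T^d)$ satisfy $\sup_k(E_{\eps_k}+\Lambda_{\eps_k})<\infty$ and $e_k\,dx\rightharpoonup\omega$. Then $\omega$ is the mass of an integral varifold, and $N_k\,dx\rightharpoonup n\otimes n\,\omega$.
\end{theorem}

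The last assertion combines the convergence of the diffuse varifolds with the vanishing of the discrepancy. The formulation in \cite{RS}, for smooth functions and wells $\pm1$, gives ours by an affine change of variables and density in $H^2$.

\section{Main results}\label{mres}

\subsection{Integral varifold solutions}
Throughout, $\chi_0\in BV(\T^d;\{0,1\})$ and $v_0\in L^2_\sigma$. We let $\mu_0=|\nabla\chi_0|\otimes\delta_{\nabla\chi_0/|\nabla\chi_0|}$ and $\cE(t)=\frac12\|v(t)\|_2^2+\omega_t(\T^d)$. The following is \cite[Definition 3.2]{P}, in the form given by \cite[Remark 3.3]{P}.

\begin{definition}[De Giorgi varifold solutions]\label{DG}
Let $T_*\in(0,\infty]$. A triple $(\mu,\chi,v)$ is a De Giorgi varifold solution on $(0,T_*)$ with data $(\chi_0,v_0)$ if the following hold.
\begin{enumerate}
\item (Regularity.) We have $\chi\in C([0,T_*);L^1(\T^d;\{0,1\}))$ with $\chi(0)=\chi_0$. The field $v\in L^\infty L^2_\sigma\cap L^2H^1_\sigma$ is weakly continuous with $v(0)=v_0$. The oriented varifolds $\mu_t$ are weakly* measurable in $t$, have bounded mass, and have mean curvature $H\in L^2(\omega)$.
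\item (Compatibility.) For a.e. $t$ and all continuous $\eta$,
\begin{equation}\label{comp}
\int p\cdot\eta\,d\mu_t=\int\eta\cdot d\nabla\chi(t).
\end{equation}
\item (Material velocity.) For some $V\in L^2(\omega)$, in distributions,
\begin{equation}\label{kin}
\pt\chi+\Div(\chi v)=-V\omega .
\end{equation}
\item (Momentum.) For some distribution $\pi$,
\begin{equation}\label{mom}
\pt v+\Div(v\otimes v)-\Div(\nu(\chi)Dv)+\nabla\pi=H\omega .
\end{equation}
\item (Dissipation.) For a.e. $t_1<t_2$, and for $t_1=0$ and a.e. $t_2$,
\begin{equation}\label{DGi}
\cE(t_2)+\int_{t_1}^{t_2}\!\!\int\nu(\chi)|Dv|^2+\int_{t_1}^{t_2}\!\!\int\frac{V^2+|H|^2}2\,d\omega_t\,dt\le\cE(t_1).
\end{equation}
\end{enumerate}
\end{definition}

To state local energy inequalities we use the distribution
\[
\K=\pt\tfrac12|v|^2+\Div\big((\tfrac12|v|^2+\pi)v-\nu(Dv)v\big)+\nu|Dv|^2,
\]
where $\nu$ stands for $\nu(\chi)$ or $\nu(\varphi)$.

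\begin{definition}[Suitable integral solutions]\label{SI}
A De Giorgi varifold solution on $(0,\infty)$ is a suitable integral solution if, in addition, the following hold.
\begin{enumerate}
\item[(i)] (Integrality.) The varifold $\mu_t$ is integral for a.e. $t$.
\item[(ii)] (Law of motion.) In distributions, $\pt\chi+(v+H)\cdot\nabla\chi=0$.
\item[(iii)] (Full dissipation.) Inequality \eqref{DGi} holds with $|H|^2$ in place of $\frac12(V^2+|H|^2)$.
\item[(iv)] (Local energy inequality.) We have $\pi\in L^2(0,\infty;L^{4/3})$ and, on $\T^d\times(0,\infty)$,
\begin{equation}\label{LEI}
\K+\pt\omega+\Div\big((H+v^\perp)\omega\big)+|H|^2\omega\le0 .
\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}[Suitable weak solutions of \eqref{AC}]
A suitable weak solution is a distributional solution of the initial value problem for \eqref{AC} with $v\in L^\infty L^2_\sigma\cap L^2H^1_\sigma$, $\varphi\in L^\infty H^1\cap L^2_{loc}H^2$, $0\le\varphi\le1$, and $\pi\in L^2L^{4/3}$ of mean zero, such that
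\begin{gather}
\cE_\eps(t)+\int_0^t\!\!\int\Big(\nu(\varphi)|Dv|^2+\frac{w^2}\eps\Big)\le\cE_\eps(0)\quad\text{for a.e. }t,\qquad\cE_\eps:=\tfrac12\|v\|_2^2+E_\eps,\label{Ee}\\
\K+\pt e+\Div(f+Nv)+w^2/\eps\le0 .\label{LEIe}
\end{gather}
\end{definition}

\begin{theorem}[Existence and sharp interface limit]\label{thm1}
Let $d\in\{2,3\}$ and $\nu_1,\nu_2>0$. For all data $(\chi_0,v_0)$ there is a suitable integral solution. More precisely:
\begin{enumerate}
\item[(a)] For every $\eps>0$ and all data in $L^2_\sigma\times H^1(\T^d;[0,1])$, system \eqref{AC} has a global suitable weak solution.
\item[(b)] Let $(v_k,\pi_k,\varphi_k)$ be any suitable weak solutions with $\eps_k\to0$, such that $v_k(0)\to v_0$ in $L^2$, $\varphi_k(0)\to\chi_0$ in $L^1$, and $E_{\eps_k}(0)\to|\nabla\chi_0|(\T^d)$. Then there is a suitable integral solution with data $(\chi_0,v_0)$ such that, along a subsequence and for all $T>0$,
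\[
v_k\to v\text{ in }L^2(0,T;L^2),\quad\varphi_k\to\chi\text{ in }C([0,T];L^1),\quad e_k(t)\,dx\rightharpoonup\omega_t\text{ for a.e. }t .
\]
\end{enumerate}
\end{theorem}

Initial data as in (b) always exist, by the Modica-Mortola construction \cite{Mo}. Thus (a) and (b) imply the first assertion.

\subsection{Brakke's inequality}
A suitable integral solution is a \emph{Brakke flow in an open set} $U\subset\T^d\times(0,\infty)$ if $v\in L^2_{loc}(U;\omega)$ and, for all $0\le\phi\in C_c^\infty(U)$ and a.e. $t_1<t_2$,
\begin{equation}\label{Brakke}
\int\phi\,d\omega_t\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\pt\phi+(\nabla\phi-\phi H)\cdot(H+v^\perp)\,d\omega_t\,dt .
\end{equation}

\begin{theorem}\label{thm2}
Let $(\mu,\chi,v)$ be any suitable integral solution.
\begin{enumerate}
\item[(a)] If $d=3$ and $\nu_1=\nu_2$, there is a relatively closed set $\cS\subset\T^3\times(0,\infty)$, bounded in time and with $\mathcal P^1(\cS)=0$, such that the solution is a Brakke flow in the complement of $\cS$. In particular, it is a Brakke flow on the whole torus outside a bounded, relatively closed set of times of zero $\mathcal H^{1/2}$ measure.
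\item[(b)] If $d=2$, it is a Brakke flow in $\T^2\times(0,\infty)$, for any $\nu_1,\nu_2>0$.
\end{enumerate}
\end{theorem}

Part (b) extends \cite{LT2} to different viscosities, by essentially the same final step.

\subsection{Weak-strong uniqueness principle}
A \emph{classical solution} $(\bar\chi,u)$ on $[0,T]$ is a solution of \eqref{NS}--\eqref{MCF} with the following regularity. The interfaces $\I(t)$ form a smooth family of nonempty closed embedded hypersurfaces. The velocity $u$ is continuous with mean zero, and velocity and pressure are smooth up to the interface from either side. We make no attempt to minimize the number of derivatives.

Let $s$ be the signed distance to $\I(t)$, positive where $\bar\chi=1$. Choose $c>0$ such that $s$ is smooth on $\{|s|<3c\}$. Fix a smooth odd function $g$ with $g'(0)=1$ and $0\le g'(r)\le(1-r^2/c^2)_+$. Set $\vartheta=g(s)$, $\xi=\nabla\vartheta$, and
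\begin{equation}\label{rel}
E(t)=\frac12\|v-u\|_2^2+\int(1-p\cdot\xi)\,d\mu_t+E_{\rm bulk}(t),\qquad E_{\rm bulk}(t)=\int|\chi-\bar\chi||\vartheta| .
\end{equation}

\begin{theorem}[Weak-strong uniqueness]\label{thm3}
Let $d\in\{2,3\}$ and $\nu_1,\nu_2>0$, and let $(\bar\chi,u)$ be a classical solution on $[0,T]$. There is a constant $C$ such that every De Giorgi varifold solution on $(0,T)$ satisfies
\[
E(t)\le Ce^{C\cE(0)}E(0)\qquad\text{for a.e. }t\in(0,T).
\]
If the initial data agree, then $v=u$, $\chi=\bar\chi$ and $\mu_t=(\Hd\llcorner\I(t))\otimes\delta_{n_\I}$ for a.e. $t\in(0,T)$.
\end{theorem}

\begin{remark}
Consequently, as long as a classical solution with data $(\chi_0,v_0)$ exists, the whole sequence $(\varphi_k,v_k)$ in Theorem \ref{thm1}(b) converges to it. This requires no preparation of the data beyond the assumptions made there.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

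\subsection{Some preliminary lemmas}
The first lemma is the main estimate. Its linear dependence on $\Lambda_\eps$ is what allows us to integrate it in time.

\begin{lemma}\label{neg}
There are $\beta\in(\frac12,1)$ and $C$ such that, for all $\eps\le\frac18$ and $\varphi\in H^2(\T^d;[0,1])$,
\[
\|e\|_{H^{-\beta}}^2+\|N\|_{H^{-\beta}}^2\le C(1+E_\eps)(E_\eps+\Lambda_\eps).
\]
\end{lemma}
\begin{proof}
By adding a dummy variable we may assume $d=3$.

\emph{Step 1: scale $\eps$.} We claim that every $U\in H^2(B_2;[0,1])$ satisfies
\[
\int_{B_1}|\nabla U|^2\le Cm,\qquad m:=\int_{B_2}W(U)+|\Delta U|^2 .
\]
For each constant $a$, Caccioppoli's inequality bounds the left side by $C\int_{B_{3/2}}(U-a)^2+|\Delta U|^2$. This proves the claim when $m\ge m_0$, for any fixed $m_0>0$. If $m\le1$, the interior $H^2$ estimate bounds $U$ in $C^{1/2}(B_{7/4})$. Hence, if $m\le m_0$ and $m_0$ is small, $U$ omits the value $\frac12$ on $B_{3/2}$. Then $(U-a)^2\le CW(U)$ on $B_{3/2}$ with $a=0$ or $a=1$, and the claim follows.

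Since $\eps^2\Delta\varphi=W'(\varphi)-\eps w$, and $|W'|^2\le CW$ on $[0,1]$, rescaling gives
\begin{equation}\label{cacc}
\int_{B_\eps(x)}e\le C\int_{B_{2\eps}(x)}\Big(\frac{W(\varphi)}\eps+\eps w^2\Big)\qquad\text{for all }x .
\end{equation}

\emph{Step 2: larger scales.} Fix any point as the origin and let $|x|$ be the distance to it. For $r\in[\eps,\frac18]$ and $\alpha\in(0,1]$, put $\ell=(|x|^2+r^2)^{1/2}$ and $M=\int\ell^{-1-\alpha}e$. The function $\ell$ changes by at most a factor $3$ over distances $2\eps$. Multiply \eqref{cacc} by $\ell(x)^{-1-\alpha}$ and integrate in $x$. Since $\eps^2\ell^{-1-\alpha}\le1$, we get
\begin{equation}\label{M1}
M\le C_0\int\ell^{-1-\alpha}\frac{W(\varphi)}\eps+C_0\Lambda_\eps,
\end{equation}
with an absolute constant $C_0\ge1$. We fix $\alpha=1/C_0$.

As $N\ge0$ and $|x|\le\ell$, on $B_{1/4}$ we have
\begin{align*}
(eI-N):\nabla(\ell^{-1-\alpha}x)&=\ell^{-1-\alpha}\Big(3e-\operatorname{tr}N-(1+\alpha)\frac{e|x|^2-x\cdot Nx}{\ell^2}\Big)\\
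&\ge\ell^{-1-\alpha}\Big(\frac{2W(\varphi)}\eps-\alpha e\Big).
\end{align*}
Test $f=\Div(eI-N)$ with $\zeta\ell^{-1-\alpha}x$, where $\zeta\in C_c^\infty(B_{1/4})$ is a cutoff equal to one on $B_{1/8}$. Using \eqref{stress} and $\ell^{-2\alpha}\le C\ell^{-1-\alpha}$, we find
\[
2\int\ell^{-1-\alpha}\frac{W(\varphi)}\eps-\alpha M\le CE_\eps+\int|f|\ell^{-\alpha}\le CE_\eps+C(\Lambda_\eps M)^{1/2}.
\]
By \eqref{M1}, the left side is at least $\alpha M-2\Lambda_\eps$. Therefore $M\le C(E_\eps+\Lambda_\eps)$, and so
\begin{equation}\label{dens}
\int_{B_r(x)}e\le C(E_\eps+\Lambda_\eps)\,r^{1+\alpha}\qquad\text{for all }x\text{ and }r\in[\eps,\tfrac18].
\end{equation}

\emph{Step 3: Fourier coefficients.} Let $F$ be $e$ or $N$, so that $|F|\le2e$, and let $\beta=1-\alpha/4$. The Fourier coefficients of $\kappa_r=1_{B_r}/|B_r|$ are at least $\frac12$ for $|k|\le c_1/r$, where $c_1>0$ is absolute. For $r\in[\eps,\frac18]$, \eqref{dens} gives
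\[
\sum_{|k|\le c_1/r}|\widehat F_k|^2\le4\|\kappa_r*F\|_2^2\le16\|\kappa_r*e\|_1\|\kappa_r*e\|_\infty\le CE_\eps(E_\eps+\Lambda_\eps)\,r^{\alpha-2}.
\]
Since $r^{2\beta}r^{\alpha-2}=r^{\alpha/2}$, a dyadic sum bounds the part of $\|F\|_{H^{-\beta}}^2$ with $|k|\le c_1/\eps$ as claimed.

The remaining part is at most $C\eps^{2\beta}\|e\|_2^2$. By the inequality $\|\nabla\varphi\|_4^2\le C\|\varphi\|_\infty\|\Delta\varphi\|_2$,
\[
\|e\|_2^2\le C\eps^2\|\Delta\varphi\|_2^2+CE_\eps/\eps\le C\eps\Lambda_\eps+CE_\eps/\eps .
\]
As $2\beta>1$, this concludes the proof.
\end{proof}

The second lemma is a known property of divergence-measure fields (compare \cite{AlM}).

\begin{lemma}\label{tang}
Let $F$ be an $\R^m$-valued Radon measure on an open subset of $\R^m$, and assume that $\Div F$ is a Radon measure. If $\Gamma$ is a $C^1$ hypersurface with normal $n_\Gamma$, then $n_\Gamma\cdot F\llcorner\Gamma=0$.
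\end{lemma}
\begin{proof}
Locally $\Gamma=\{h=0\}$ with $h\in C^1$ and $\nabla h\ne0$. Take $b\in C_c^1(\R)$ with $b'(0)=1$, and a test function $\zeta$. The functions $\delta\zeta b(h/\delta)$ tend to zero uniformly as $\delta\to0$. Their gradients are bounded and tend pointwise to $\zeta1_\Gamma\nabla h$. Hence $\int_\Gamma\zeta\nabla h\cdot dF=0$.
\end{proof}

\subsection{Uniform estimates}\label{unif}
Consider a solution of \eqref{AC} satisfying \eqref{Ee}. By \eqref{stress}, $\|f\|_1^2\le2E_\eps\Lambda_\eps$. Moreover $\|v\|_3^2\le C\|v\|_2\|\nabla v\|_2$. The pressure solves $\Delta\pi=\Div\Div(\nu Dv-v\otimes v)+\Div f$, and the kernel of $\nabla\Delta^{-1}$ lies in $L^{4/3}$. The Calder\'on-Zygmund estimate thus gives $\|\pi\|_{4/3}\le C(\|\nabla v\|_2+\|v\|_3^2+\|f\|_1)$. Therefore, on $(0,\infty)$,
\begin{equation}\label{bounds}
\begin{aligned}
&\|v\|_{L^\infty L^2\cap L^2H^1}+\|E_\eps\|_{L^\infty}+\|\Lambda_\eps\|_{L^1}+\|f\|_{L^2L^1}\\
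&\qquad+\|v\otimes v\|_{L^2L^{4/3}}+\|\pi\|_{L^2L^{4/3}}+\|\pt v\|_{L^2H^{-3}}\le C,
\end{aligned}
\end{equation}
where $C$ depends only on $\nu_1,\nu_2$ and a bound for $\cE_\eps(0)$.

Suppose that a sequence satisfies \eqref{bounds} and that the phase fields $\varphi_k$ converge a.e. By the Aubin-Lions lemma, along a subsequence and on bounded time intervals,
\begin{equation}\label{conv}
\begin{gathered}
v_k\to v\text{ in }L^2(L^4\cap H^\beta),\qquad v_k(t)\to v(t)\text{ in }L^2\text{ for a.e. }t,\\
v_k\rightharpoonup v\text{ in }L^2H^1\cap H^1H^{-3},\qquad(v_k\otimes v_k,\pi_k)\rightharpoonup(v\otimes v,\pi)\text{ in }L^2L^{4/3}.
\end{gathered}
\end{equation}
Then the left side of the momentum equation and the initial velocity pass to the limit. Each flux in $\K_k$ is a product of a weakly and a strongly convergent factor, and the viscous dissipation is lower semicontinuous. Hence
\begin{equation}\label{Klsc}
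\langle\K,\phi\rangle\le\liminf_k\langle\K_k,\phi\rangle\qquad\text{for all test functions }\phi\ge0 .
\end{equation}

\subsection{Solutions for fixed $\eps$}
To prove (a), consider for $r>0$ the system
\[
\pt v+\Div(v\otimes S_rv)-\Div(\nu(\varphi)Dv)+\nabla\pi=S_rf,\quad\Div v=0,\quad\pt\varphi+S_rv\cdot\nabla\varphi=-w/\eps .
\]
We solve it by the semi-Galerkin method of \cite{LL}: the first equation is projected onto finitely many Fourier modes, and the last is solved exactly. The maximum principle gives $0\le\varphi\le1$. The energy identity holds because $\int v\cdot S_rf=\int f\cdot S_rv$. For fixed $r$, it bounds $S_rv$ in $L^\infty$, hence $\varphi$ in $L^2H^2\cap H^1L^2$ and $\pt v$ in $L^2H^{-1}$, locally in time. The Aubin-Lions lemma yields a global solution in these classes, with $\pi\in L^2_{loc}L^2$.

This regularity allows us to test the equations with $\phi v$ and $\phi w$, and to use $\pt e=w\,\pt\varphi+\Div(\eps\pt\varphi\nabla\varphi)$. We obtain \eqref{Ee} and
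\begin{multline*}
\pt\big(\tfrac12|v|^2+e\big)+\Div\big(\tfrac12|v|^2S_rv+\pi v-\nu(Dv)v+f+NS_rv\big)+\nu|Dv|^2+w^2/\eps\\
=v\cdot S_rf-f\cdot S_rv .
\end{multline*}
The bounds \eqref{bounds} hold uniformly in $r$, with the same proof. Since $\|S_r(\phi v)-\phi S_rv\|_\infty\le C_\phi r^{1/2}\|v\|_6$, the right side tends to zero in distributions as $r\to0$.

For fixed $\eps$, and locally in time, $\varphi$ is bounded in $L^2H^2$, $\pt\varphi$ in $L^2L^{3/2}$, and $N$ and $w$ in $L^2L^2$. Along a sequence $r\to0$, therefore, $\varphi$ converges strongly in $L^2H^1$, and $N$ and $w$ converge weakly in $L^2L^2$ to the corresponding quantities. Also $S_rv$ has the same strong limit as $v$ in $L^2L^4$. Passing to the limit as in Section \ref{unif} gives \eqref{AC}, \eqref{Ee} and \eqref{LEIe}. This proves (a).

\subsection{Limit as $\eps\to0$}
We now prove (b). Subsequences are not relabeled, and are chosen diagonally in $T$.

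\subsubsection{Compactness of the phases}
The function $\psi_k=\int_0^{\varphi_k}\sqrt{2W}$ satisfies $|\nabla\psi_k|\le e_k$ and
\begin{equation}\label{psi}
\pt\psi_k+\Div(\psi_kv_k)=-g_k,\qquad g_k=\sqrt{2W(\varphi_k)}\,\frac{w_k}{\eps_k},\qquad g_k^2\le2e_k\frac{w_k^2}{\eps_k}.
\end{equation}
Thus $\psi_k$ is bounded in $L^\infty(W^{1,1}\cap L^\infty)$, and $\pt\psi_k$ is bounded in $L^2H^{-2}$. By the Aubin-Lions-Simon lemma, $\psi_k\to\chi$ in $C([0,T];L^2)$. Since $\int W(\varphi_k)\le C\eps_k$ and $|\psi_k-\varphi_k|^2\le CW(\varphi_k)$, also $\varphi_k\to\chi$ in this space, and $\chi\in\{0,1\}$. Moreover $\chi(0)=\chi_0$. We may assume \eqref{conv} and \eqref{Klsc}.

\subsubsection{Compactness of the energy measures}
By Lemma \ref{neg} and \eqref{bounds},
\begin{equation}\label{key}
e_k\text{ and }N_k\text{ are bounded in }L^2(0,T;H^{-\beta}).
\end{equation}
In particular $\int|N_kv_k|\,dx\le C\|e_k\|_{H^{-1}}\big\||v_k|\big\|_{H^1}$ is bounded in $L^1(0,T)$. So all fluxes in \eqref{LEIe} are bounded in $L^1(\T^d\times(0,T))$.

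Let $0\le\phi\in C^\infty(\T^d)$. The functions $t\mapsto\int\phi(\frac12|v_k|^2+e_k)$ are uniformly bounded. By \eqref{LEIe}, their derivatives are bounded above by a bounded sequence in $L^1(0,T)$. They are therefore bounded in $BV(0,T)$, and a subsequence converges a.e. We do this for countably many $\phi$ with dense span in $C(\T^d)$. Since the kinetic part converges a.e. by \eqref{conv}, there is a measurable family $(\omega_t)$ such that
\begin{equation}\label{slices}
e_k(t)\,dx\rightharpoonup\omega_t\quad\text{and}\quad|\nabla\chi(t)|\le\omega_t\qquad\text{for a.e. }t .
\end{equation}

\subsubsection{Limit varifolds}
By Fatou's lemma, $\liminf_k\Lambda_{\eps_k}(t)<\infty$ for a.e. $t$. By Theorem \ref{RS}, $\omega_t$ is then the mass of an integral varifold. Its tangent planes are limits of blow-ups, so the normal $n$ can be chosen measurably in $(x,t)$.

For a continuous matrix field $\Psi$, the functions $\gamma_k(t)=|\int N_k:\Psi\,dx-\int n\otimes n:\Psi\,d\omega_t|$ are uniformly bounded on $(0,T)$. For each $L$, Theorem \ref{RS} gives $\gamma_k1_{\{\Lambda_{\eps_k}\le L\}}\to0$ a.e. Moreover $|\{\Lambda_{\eps_k}>L\}|\le C/L$. Hence $\gamma_k\to0$ in $L^1(0,T)$, that is,
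\begin{equation}\label{Nconv}
N_k\,dx\,dt\rightharpoonup n\otimes n\,\omega .
\end{equation}

Write $\nabla\chi(t)=m\,\omega_t$ with $|m|\le1$. Tangent planes of rectifiable sets agree a.e. on their intersection, so $m$ is parallel to $n$. The integral varifolds
\[
\mu_t=\omega_t\otimes\Big(\frac{1+m\cdot n}2\,\delta_n+\frac{1-m\cdot n}2\,\delta_{-n}\Big)
\]
therefore satisfy \eqref{comp}.

By \eqref{stress}, \eqref{slices} and \eqref{Nconv}, $f_k\to\Div((I-n\otimes n)\omega)$ in distributions. For every smooth field $\eta$, \eqref{stress} also gives $2f_k\cdot\eta-|\eta|^2\operatorname{tr}N_k\le w_k^2/\eps_k$. We integrate, pass to the limit, and take the supremum over $\eta$. This shows that the limit of $f_k$ is $H\omega$ with $H\in L^2(\omega)$, so that $H$ is the mean curvature of $\mu_t$ for a.e. $t$. It also shows that
\begin{equation}\label{Hlsc}
\int\phi|H|^2d\omega\le\liminf_k\iint\phi\,\frac{w_k^2}{\eps_k}
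\end{equation}
if $\phi$ is a nonnegative test function or the indicator of a time interval. In particular \eqref{mom} holds. In the same way, \eqref{psi} gives \eqref{kin} for some $V\in L^2(\omega)$.

\subsubsection{Energy inequalities}
By \eqref{key} and \eqref{Nconv}, $N_k\rightharpoonup n\otimes n\,\omega$ weakly in $L^2H^{-\beta}$. Since $v_k\to v$ strongly in $L^2H^\beta$, for every test function $\phi$ we get
\[
\iint N_kv_k\cdot\nabla\phi\to\langle n\otimes n\,\omega,v\otimes\nabla\phi\rangle=\int v^\perp\cdot\nabla\phi\,d\omega .
\]
The last equality is clear for $S_rv$ in place of $v$. It follows for $v$ because $S_rv\to v$ both in $L^2H^\beta$ and in $L^1(\omega)$. Together with \eqref{Klsc} and \eqref{Hlsc}, this turns \eqref{LEIe} into \eqref{LEI}.

Next, $\cE_{\eps_k}(t)\to\cE(t)$ for $t=0$ and for a.e. $t$. Hence \eqref{Ee} gives Definition \ref{SI}(iii) for $t_1=0$. For a.e. $t_1>0$ it follows from \eqref{LEI}, tested with functions of $t$ only.

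\subsubsection{The law of motion}
Approximating $v$ by $S_rv$ shows that $\Div(\chi v)=v\cdot m\,\omega$. By \eqref{kin}, $\chi$ is locally $BV$ in space-time, and
\[
(\pt\chi,\nabla\chi)=(m_0,m)\,\omega,\qquad m_0=-V-v\cdot m\in L^1_{loc}(\omega).
\]
Consider the space-time vector measure
\[
F=\big(\tfrac12|v|^2,\ (\tfrac12|v|^2+\pi)v-\nu(Dv)v\big)\,dx\,dt+(1,H+v^\perp)\,\omega .
\]
By \eqref{LEI} its divergence is a nonpositive distribution, hence a Radon measure. The first summand does not charge hypersurfaces. By Lemma \ref{tang}, $(1,H+v^\perp)$ is tangent to any given $C^1$ hypersurface of space-time, $\omega$-a.e. on that hypersurface.

By De Giorgi's structure theorem, countably many such hypersurfaces cover $\omega$-almost all of $\{(m_0,m)\ne0\}$, and $(m_0,m)$ is normal to them a.e. Hence
\[
m_0+(H+v^\perp)\cdot m=0\qquad\omega\text{-a.e.}
\]
As $v^\perp\cdot m=v\cdot m$, this is Definition \ref{SI}(ii). It also gives $V=H\cdot m$, so $|V|\le|H|$. Thus \eqref{DGi} follows from Definition \ref{SI}(iii), and Theorem \ref{thm1} is proved.\qed

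\section{Proof of Theorem \ref{thm2}}\label{pf2}

\subsection{Reduction to a density bound}
As in \cite{LT2}, we obtain Brakke's inequality by subtracting the kinetic energy balance from \eqref{LEI}.

\begin{lemma}\label{crit}
Let $U$ be open and $v\in L^4_{loc}(U)$. Assume that $\eta_r:=S_r(\phi S_rv)\to\phi v$ in $L^2(\omega)$ for every $\phi\in C_c^\infty(U)$. Then the solution is a Brakke flow in $U$.
\end{lemma}
\begin{proof}
Mollify \eqref{mom} in space and multiply by $\phi S_rv$. This gives
\[
-\iint\tfrac12|S_rv|^2\pt\phi=\iint(v\otimes v-\nu Dv):\nabla\eta_r+\iint\pi S_r(S_rv\cdot\nabla\phi)+\int H\cdot\eta_r\,d\omega .
\]
We have $\eta_r\to\phi v$ in $L^2H^1$ and $S_r(S_rv\cdot\nabla\phi)\to v\cdot\nabla\phi$ in $L^2L^4$. In the limit, $\K=H\cdot v\,\omega$ in $U$. Insert this into \eqref{LEI} and use $H\cdot v=H\cdot v^\perp$. Multiplying the test function by approximations of $1_{(t_1,t_2)}$ gives \eqref{Brakke}.
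\end{proof}

Let $d=2$. Then $v\in L^4L^4$ by Ladyzhenskaya's inequality. Testing \eqref{fv} with $\zeta x(|x|^2+r^2)^{-1/2}$, where $\zeta$ is a fixed cutoff, gives $\omega_t(B_r)\le Cr\int(1+|H|)\,d\omega_t\le Cr\,\Theta^{1/2}$. Lemma \ref{trace}, optimized in the radius, yields $\int|h|^2d\omega_t\le C\Theta^{1/2}\|h\|_2\|h\|_{H^1}$. Since $\eta_r-\phi v$ is bounded in $L^\infty L^2$ and tends to zero in $L^2H^1$, Lemma \ref{crit} applies. This proves (b).

From now on $d=3$ and $\nu_1=\nu_2=\nu$. Call $(x_0,t_0)$ \emph{subcritical} if there are $r,K>0$ such that, for a.e. $t$ with $|t-t_0|<r^2$,
\begin{equation}\label{sub}
\int_{B_\rho(x)}|v(t)|^2+\omega_t(B_\rho(x))\le K\rho^{5/4}\qquad\text{for all }x\in B_r(x_0),\ \rho\le r .
\end{equation}
Let $\cS$ be the relatively closed set of points which are not subcritical.

Near a subcritical point, Lemma \ref{trace} applies to a restriction of $\omega_t$, with a constant independent of $t$. So, for functions supported there, convergence in $L^2H^1$ implies convergence in $L^2(\omega)$. Moreover, if $\mathsf M$ is the spatial maximal operator, \eqref{sub} gives
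\[
|v|\le|S_\rho v|+C\rho\,\mathsf M|\nabla v|\le C\rho^{-1}+C\rho\,\mathsf M|\nabla v|\qquad(\rho\le r).
\]
Optimizing in $\rho$, as in Hedberg's inequality \cite{AH}, we get $|v|^2\le C(1+\mathsf M|\nabla v|)$. Thus $v\in L^4$ near the point. By Lemma \ref{crit} and a partition of unity, the solution is a Brakke flow outside $\cS$. It remains to estimate $\cS$.

\subsection{Scale-invariant estimates}
Given $z=(x,t)$ and $r\le\frac14$ with $r^2<t$, define on $Q_1$, in the variables $(y,\tau)$,
\[
(v^r,\pi^r,H^r,n^r)=(rv,r^2\pi,rH,n)(x+ry,t+r^2\tau),\qquad\omega^r_\tau(M)=r^{-1}\omega_{t+r^2\tau}(x+rM).
\]
This preserves \eqref{fv}, \eqref{mom}, \eqref{LEI}, $\Div v=0$ and $H=H^\perp$. It does not preserve integrality, which we no longer use. For a solution of these relations on $Q_1$, set
\begin{gather*}
A=\esssup_{|t|<1}\Big(\int_{B_1}|v|^2+\omega_t(B_1)\Big),\qquad G=\int_{Q_1}|\nabla v|^2+\int_{Q_1}|H|^2d\omega,\qquad Y=A+G,\\
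Z=\|v\|_{L^3(Q_1)}^3+\|\pi\|_{L^2L^{4/3}(Q_1)}^{3/2}+\|\omega_t(B_1)\|_{L^3(-1,1)}^{3/2},\qquad X=Y+Z,\\
\cN=\int_{Q_{3/4}}\big(|v|^3+|\pi||v|\big)+\int_{Q_{3/4}}|v|\,d\omega .
\end{gather*}
We write $X(z,r)$ or $X(r)$, and so on, for the quantities of the rescaled solution. In the next three lemmas, $C$ depends only on $\nu$.

\begin{lemma}\label{basic}
For $0<\theta\le\frac14$ we have
\begin{gather}
Y(\tfrac12)\le C\Big(\int_{Q_1}|v|^2+\omega(Q_1)+\cN\Big),\label{a}\\
\cN\le C(Z+YG^{1/2}),\qquad\cN\le C(Y^{3/2}+Z^{2/3}Y^{1/2}),\label{b}\\
Z(\theta)\le C\theta^{1/2}Z+C_\theta YG^{1/2}.\label{c}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{a}, test \eqref{LEI} with $\zeta^2$ times an approximation of $1_{(-1,t)}$, where $\zeta\in C_c^\infty(Q_{3/4})$ equals one on $Q_{1/2}$. Absorb the terms $\nu(Dv)v\cdot\nabla\zeta^2$ and $H\cdot\nabla\zeta^2$ by Young's inequality, and apply Korn's inequality to $\zeta v$.

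For \eqref{b}, let $m(t)=\omega_t(B_1)$ and $h(t)=\int_{B_1}|H|^2d\omega_t$. Lemmas \ref{mono} and \ref{trace} give
\[
\int_{B_{3/4}}|v|\,d\omega_t\le Cm^{1/2}(m+h)^{1/2}\|v\|_{H^1(B_1)}.
\]
Hence $\cN\le\|v\|_{L^3(Q_1)}^3+C(Z^{2/3}+(AG)^{1/2})\|v\|_{L^2H^1}$. The first bound follows from $\|v\|_{L^2H^1}\le C(Z^{1/3}+G^{1/2})$, Young's inequality, and $(AG)^{3/4}+G^{3/2}\le2YG^{1/2}$. The second follows from $\|v\|_{L^2H^1}+\|v\|_{L^3(Q_1)}\le CY^{1/2}$.

For \eqref{c}, let $\bar v(t)$ be the mean of $v$ on $B_1$. There, $\|v-\bar v\|_3^2\le C\|v\|_2\|\nabla v\|_2$. Thus
\[
\theta^{-2}\int_{Q_\theta}|v|^3\le C\theta\int_{Q_1}|v|^3+C_\theta(AG)^{3/4}.
\]
Since $\nu$ is constant, $\Delta\pi=-\Div\Div((v-\bar v)\otimes(v-\bar v))+\Div(H\omega_t)$ in $B_1$. Let $\pi_1$ be the potential on $\R^3$ obtained by restricting $(v-\bar v)\otimes(v-\bar v)$ and $H\omega_t$ to $B_1$. Then $\|\pi_1\|_{L^{4/3}(B_1)}\le C\|v-\bar v\|_3^2+C(mh)^{1/2}$, and the $L^2$ norm in time of the right side is at most $C(AG)^{1/2}$. As $\pi-\pi_1$ is harmonic in $B_1$,
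\[
\theta^{-5/4}\|\pi\|_{L^2L^{4/3}(Q_\theta)}\le C\theta\|\pi\|_{L^2L^{4/3}(Q_1)}+C_\theta(AG)^{1/2}.
\]
Finally, \eqref{m1} and $\omega_t(B_\theta)\le A$ give $\omega_t(B_\theta)\le C\theta^2m+C\min\{A,(Ah)^{1/2}\}$. The cube of the minimum is at most $A^2h$. Hence
\[
\theta^{-5/3}\|\omega_t(B_\theta)\|_{L^3(-\theta^2,\theta^2)}\le C\theta^{1/3}\|m\|_{L^3(-1,1)}+C_\theta A^{2/3}G^{1/3}.
\]
The left sides of the last three displays, raised to the powers $1,\frac32,\frac32$, add up to $Z(\theta)$.
\end{proof}

\begin{lemma}[Decay]\label{decay}
There are $\theta\in(0,\frac1{16}]$ and $\delta_*>0$ such that $X(1)\le\delta_*$ implies $X(\theta)\le\theta^{1/4}X(1)$.
\end{lemma}
\begin{proof}
Fix $\theta\le\frac1{16}$ and consider solutions on $Q_1$ with $0<X_k(1)=\lambda_k^2\to0$. We show that, along a subsequence,
\begin{equation}\label{goal}
\limsup_k\lambda_k^{-2}X_k(\theta)\le C\theta^{1/2},
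\end{equation}
with $C$ independent of $\theta$. The lemma then follows by contradiction, once $C\theta^{1/2}<\theta^{1/4}$. For the part $Z_k(\theta)$, \eqref{goal} is immediate from \eqref{c}. By \eqref{b}, $\cN_k\le C\lambda_k^{7/3}$.

The fields $v_k/\lambda_k$ are bounded in $L^\infty L^2\cap L^2H^1$. The spatial total variations of $v_k\otimes v_k$, $\pi_k$ and $H_k\omega_k$ are $O(\lambda_k^{4/3})$ in $L^2(-1,1)$. By \eqref{mom} and the Aubin-Lions lemma, $v_k/\lambda_k\to\tilde v$ strongly in $L^2(Q_1)$ and weakly in $L^2H^1$, where $\pt\tilde v=\Div(\nu D\tilde v)=\frac\nu2\Delta\tilde v$. Thus $\tilde v$ is smooth, and $|\tilde v|\le C$ on $Q_{1/2}$. We may also assume that $\tilde\omega_k:=\lambda_k^{-2}\omega_k\rightharpoonup\tilde\omega=\tilde\omega_t\,dt$, with $\tilde\omega_t(B_1)\le1$.

Let $0\le\phi\in C_c^\infty(Q_{1/2})$. Since $\cN_k=o(\lambda_k^2)$,
\[
\liminf_k\lambda_k^{-2}\langle\K_k,\phi\rangle\ge\iint-\tfrac12|\tilde v|^2\pt\phi+\nu(D\tilde v)\tilde v\cdot\nabla\phi+\nu\phi|D\tilde v|^2=0 .
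\]
The term with $v_k^\perp$ in \eqref{LEI} is also $O(\cN_k)$. Hence
\begin{equation}\label{limB}
0\le\liminf_k\int\big(\pt\phi+H_k\cdot\nabla\phi-\phi|H_k|^2\big)\,d\tilde\omega_k .
\end{equation}

We now follow Huisken's computation. Let $\tau=16\theta^2-t$ and $\Phi=\tau^{-1}e^{-|x|^2/4\tau}$. Take $\phi=h(t)\zeta(x)^2\Phi$, where $0\le h\in C_c^\infty((-\frac14,16\theta^2))$ and $\zeta\in C_c^\infty(B_{1/2})$ is a cutoff equal to one on $B_{1/4}$. By \eqref{fv} and $H_k=H_k^\perp$,
\begin{align*}
\int H_k\cdot\nabla\phi-\phi|H_k|^2\,d\tilde\omega_k&=\int2H_k\cdot\nabla\phi-\phi|H_k|^2+(I-n_k\otimes n_k):\nabla^2\phi\,d\tilde\omega_k\\
&\le\int\frac{(n_k\cdot\nabla\phi)^2}\phi+(I-n_k\otimes n_k):\nabla^2\phi\,d\tilde\omega_k,
\end{align*}
where the quotient is taken to be zero on $\{\phi=0\}$. For every unit vector $n$,
\[
\pt\Phi+\frac{(n\cdot\nabla\Phi)^2}\Phi+(I-n\otimes n):\nabla^2\Phi=0 .
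\]
Outside $B_{1/4}$, the function $\zeta\Phi^{1/2}$ and its derivatives are bounded independently of $\theta$. So \eqref{limB} says that $I(t)=\int\zeta^2\Phi\,d\tilde\omega_t$ satisfies $I'\le C$ in distributions. As $I\le8$ for $t<-\frac18$, we get $I\le C$ a.e. on $(-\frac14,16\theta^2)$. Since $\Phi\ge\theta^{-2}/C$ on $Q_{3\theta}$, it follows that $\tilde\omega(Q_{3\theta})\le C\theta^4$.

Finally, \eqref{a} at scale $2\theta$ gives
\[
\limsup_k\lambda_k^{-2}Y_k(\theta)\le C\theta^{-3}\Big(\int_{Q_{2\theta}}|\tilde v|^2+\tilde\omega(Q_{3\theta})\Big)\le C\theta .
\]
This proves \eqref{goal}.
\end{proof}

If $z'\in Q_{r/2}(z)$, then $X(z',r/2)\le CX(z,r)$. When the right side is at most $\delta_*$, iterating Lemma \ref{decay} gives $X(z',\rho)\le C(\rho/r)^{1/4}$ for all $\rho\le r/2$. Using countably many centers and radii, we obtain \eqref{sub} in a smaller cylinder. Thus there is $\delta_0>0$ such that
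\begin{equation}\label{epsreg}
X(z,r)\le\delta_0\text{ for some }r\quad\Longrightarrow\quad z\notin\cS .
\end{equation}

\begin{lemma}\label{second}
If $G(z,r)\to0$ as $r\to0$, then $z\notin\cS$.
\end{lemma}
\begin{proof}
By \eqref{a}, \eqref{b} and H\"older's inequality,
\begin{equation}\label{d}
Y(r/2)\le C\big(Z^{2/3}+Z+YG^{1/2}\big)(r).
\end{equation}
Apply this at radius $2\theta r$ with $\theta\le\frac18$, and use $Z^{2/3}\le1+Z$ and \eqref{c}. We get
\[
X(\theta r)\le C+\big(C\theta^{1/2}+C_\theta G(r)^{1/2}\big)X(r).
\]
Fix $\theta$ such that $C\theta^{1/2}\le\frac14$, both here and in \eqref{c}. Then $X$ is bounded along $r_j=\theta^jr_0$ if $r_0$ is small. By \eqref{c}, $\limsup Z(r_j)\le\frac14\limsup Z(r_j)$, so $Z(r_j)\to0$. By \eqref{d}, $X(r_j/2)\to0$, and \eqref{epsreg} applies.
\end{proof}

\subsection{Size of the exceptional set}
The measure $\mathfrak m=|\nabla v|^2dx\,dt+|H|^2\omega$ is finite, and $G(z,r)=\mathfrak m(Q_r(z))/r$. Let $\cS_\delta=\{z:\limsup_{r\to0}G(z,r)>\delta\}$. Vitali's covering lemma gives $\mathcal P^1(\cS_\delta)\le C\mathfrak m(U)/\delta$ for every open $U\supset\cS_\delta$. In particular $\mathcal P^1(\cS_\delta)<\infty$, so the projection of $\cS_\delta$ on the time axis is Lebesgue null. We may thus take $U=\T^3\times O$ with $|O|$ arbitrarily small. The time marginal of $\mathfrak m$ is absolutely continuous, so $\mathcal P^1(\cS_\delta)=0$. By Lemma \ref{second}, $\mathcal P^1(\cS)=0$.

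For $z=(x,t)$ with $t\ge1$, the quantity $X(z,\frac14)$ is uniformly bounded. Also $G(z,\frac14)\to0$ as $t\to\infty$, uniformly in $x$. For fixed $\theta$, \eqref{c} and \eqref{d} then give $X(z,\theta/8)\le C\theta^{1/3}+o(1)$ as $t\to\infty$, with $C$ independent of $\theta$. By \eqref{epsreg}, $\cS$ is bounded in time.

The projection of $\cS$ on the time axis is closed in $(0,\infty)$ because $\T^3$ is compact. It is $\mathcal H^{1/2}$-null because $\mathcal P^1(\cS)=0$. Theorem \ref{thm2} is proved.\qed

\section{Proof of Theorem \ref{thm3}}\label{pf3}

In this section constants depend only on the classical solution, $g$, $T$ and the viscosities. Differential inequalities are understood after integration over $(0,t)$, for a.e. $t$. We write
\begin{gather*}
y=v-u,\qquad\sigma=\chi-\bar\chi,\qquad\kappa=-\Div\xi,\qquad\Sigma=\nu(\chi)Dv-\nu(\bar\chi)Du,\\
\cD=\int|V-\kappa|^2+|H-\kappa\xi|^2\,d\omega_t .
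\end{gather*}
By mollification, \eqref{mom} may be tested with any field in $W^{1,1}(0,T;L^2_\sigma)\cap L^\infty W^{1,4}$, since $W^{1,4}\subset C^0$.

\subsection{Calibration and coercivity}
Given a smooth quantity $q$ on the interface, let $q^e$ be its extension which is constant along normals, multiplied by a cutoff in $s$ that equals one for $|s|\le c$ and zero for $|s|\ge2c$. Set $B=(u+H_\I)^e$. By \eqref{MCF}, $\pt s+B\cdot\nabla s=0$ for $|s|\le c$. On the interface, $H_\I=\kappa\xi$. Since $u$ is Lipschitz, we obtain
\begin{equation}\label{cal}
\pt\vartheta+B\cdot\xi=0,\qquad(\xi\cdot\nabla)B=0,\qquad B-u=\kappa\xi+R\quad\text{with }|R|\le C|\vartheta| .
\end{equation}
The choice of $g$ gives $|p-\xi|^2+\vartheta^2\le C(1-p\cdot\xi)$. Hence
\begin{equation}\label{coer}
\int|p-\xi|^2+\vartheta^2\,d\mu_t\le CE,\qquad\int|H-\kappa p|^2+|(B-u)\cdot p-V|^2\,d\mu_t\le C(\cD+E).
\end{equation}

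We also need the following slicing estimate (compare \cite{FH}): for $h\in H^1$,
\begin{equation}\label{slice}
\int|\sigma||h|\le CE_{\rm bulk}^{1/2}\Big(\int|h|^2+|h||\nabla h|\Big)^{1/2}.
\end{equation}
Indeed, on each normal segment $\{|s|<c\}$ we have $(\int|\sigma|\,ds)^2\le4\int|\sigma||s|\,ds$ and $\sup|h|^2\le C\int(|h|^2+|h||\nabla h|)\,ds$. Integrate over $\I(t)$ and use the Cauchy-Schwarz inequality. On $\{|s|\ge c\}$, use $\sigma^2\le C|\sigma||\vartheta|$.

\subsection{Relative entropy inequality}
By \eqref{comp}, $E-E_{\rm bulk}=\cE-\int v\cdot u+\frac12\|u\|_2^2-\int\chi\kappa$. We use \eqref{DGi}, test \eqref{mom} with $u$, test \eqref{kin} with $\kappa$, and test the equation for $u$ with $y$. The capillary force in the last equation acts on divergence-free fields as $\eta\mapsto-\int\bar\chi\,\eta\cdot\nabla\kappa$. Moreover $\int\chi\pt\kappa=\int p\cdot\pt\xi\,d\mu_t$ and $\int\chi u\cdot\nabla\kappa=-\int\kappa u\cdot p\,d\mu_t$. We obtain
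\begin{align*}
\frac d{dt}(E-E_{\rm bulk})\le{}&-\int\Sigma:Dy-\int y\cdot(y\cdot\nabla)u-\int\sigma\,y\cdot\nabla\kappa\\
&+\int-\tfrac12V^2-\tfrac12|H|^2+V\kappa-(H-\kappa p)\cdot u-p\cdot\pt\xi\,d\mu_t .
\end{align*}
By \eqref{cal} and the symmetry of $\nabla\xi$, we have $-p\cdot\pt\xi=\xi\cdot(p\cdot\nabla)B+p\cdot(B\cdot\nabla)\xi$. The field
\[
\Div(\xi\otimes B-B\otimes\xi)=(B\cdot\nabla)\xi+\xi\Div B+\kappa B
\]
is divergence free, so its product with $p$ integrates to zero by \eqref{comp}. Using also \eqref{fv} with $\eta=B$, and $(\xi\cdot\nabla)B=0$, we find
\begin{multline*}
\int-p\cdot\pt\xi-(H-\kappa p)\cdot B\,d\mu_t\\
=\int(1-p\cdot\xi)\Div B-(p-\xi)\cdot((p-\xi)\cdot\nabla)B\,d\mu_t\le CE .
\end{multline*}
The remaining integrand is
\begin{multline*}
-\tfrac12V^2-\tfrac12|H|^2+V\kappa+(H-\kappa p)\cdot(\kappa\xi+R)\\
=-\tfrac12|V-\kappa|^2-\tfrac12|H-\kappa\xi|^2+\tfrac12\kappa^2|p-\xi|^2+(H-\kappa p)\cdot R .
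\end{multline*}
By \eqref{coer}, its integral is at most $-\frac38\cD+CE$.

Next, \eqref{kin}, \eqref{comp} and $\pt\bar\chi+B\cdot\nabla\bar\chi=0$ give, for smooth $\zeta$,
\begin{equation}\label{sig}
\frac d{dt}\int\sigma\zeta=\int\sigma\big(\pt\zeta+\Div(\zeta B)\big)+\int\chi\,y\cdot\nabla\zeta+\int\zeta\big((B-u)\cdot p-V\big)\,d\mu_t .
\end{equation}
Take $\zeta=-\vartheta$, so that $\int\sigma\zeta=E_{\rm bulk}$. Since $\vartheta$ vanishes on the interface, $\int\bar\chi\,y\cdot\nabla\vartheta=0$. By \eqref{cal} and \eqref{coer}, the right side of \eqref{sig} is at most $\frac18\cD+CE+C\int|\sigma||y|$. Altogether,
\begin{equation}\label{REI}
\frac{dE}{dt}\le-\int\Sigma:Dy-\frac14\cD+CE+C\int|\sigma||y| .
\end{equation}

\subsection{The corrector}
When $\nu_1\neq\nu_2$, the stress $\Sigma$ contains the term $(\nu_1-\nu_2)\sigma Du$, whose squared $L^2$ norm is not controlled by $E$. We therefore modify $y$.

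Let $[\![\cdot]\!]$ denote the inner minus the outer trace on the interface. Set
\[
a=([\![\nabla u]\!]n_\I)^e,\qquad J=[\![\nu(\bar\chi)Du]\!]^e,\qquad J'=J-\big(n_\I\cdot[\![\nu(\bar\chi)Du]\!]n_\I\big)^eI .
\]
Since $u$ is continuous and divergence free, $[\![\nabla u]\!]=a\otimes n_\I$ on the interface, and $a\cdot\xi=0$ everywhere. The tangential stress is continuous by \eqref{NS}, so $J'\xi=0$. Define
\[
F=\sigma\,a\otimes\xi,\qquad b=\mathbb P\Delta^{-1}\Div F,\qquad\cR=\nabla b-F,\qquad z=y-b .
\]

\begin{lemma}\label{corr}
We have $b\in W^{1,1}(0,T;L^2_\sigma)$. With $\Theta$ as in \eqref{tr}, for a.e. $t$,
\begin{gather}
\|b\|_\infty+\|\nabla b\|_4\le C,\qquad\|b\|_2^2\le CE_{\rm bulk},\label{b1}\\
\|\cR\|_2^2+\int|b||\nabla b|+\int|\sigma||b|+\int|b|^2d\omega_t\le C\Theta E,\label{b2}\\
\Big|\int z\cdot\pt b\Big|\le C\Theta E+C(\Theta E)^{1/2}\big(\|\nabla z\|_2+\cD^{1/2}\big).\label{b3}
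\end{gather}
\end{lemma}
\begin{proof}
The first bound in \eqref{b1} follows from $|F|\le C$ and the Calder\'on-Zygmund estimate. The second follows from $\|b\|_2\le C\|F\|_{H^{-1}}$ and \eqref{slice}. In particular $\|z\|_2^2\le CE$.

Let $\tilde b=\Delta^{-1}\Div F$. By Fourier series, $\|\nabla\tilde b-F\|_2\le C\|\operatorname{curl}F\|_{H^{-1}}+|\int F|$, where the curl is taken row by row. Since $\xi$ is a gradient and is parallel to $\nabla\bar\chi$,
\[
\operatorname{curl}F_i=\sigma\nabla a_i\wedge\xi+a_i\nabla\chi\wedge\xi .
\]
By \eqref{comp}, \eqref{slice}, \eqref{coer} and \eqref{tr}, for smooth $h$,
\[
|\langle\operatorname{curl}F,h\rangle|\le C\int|\sigma||h|+C\int|h||p-\xi|\,d\mu_t\le C(\Theta E)^{1/2}\|h\|_{H^1}.
\]
Also $|\int F|^2\le CE$ by \eqref{slice}. Thus $\|\nabla\tilde b-F\|_2^2\le C\Theta E$. As $\operatorname{tr}F=0$,
\[
\|\nabla(b-\tilde b)\|_2=\|\Div\tilde b\|_2=\|\operatorname{tr}(\nabla\tilde b-F)\|_2 .
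\]
This proves the bound for $\cR$.

Put $K=\int|b||\nabla b|$. From $|\nabla b|\le C|\sigma|+|\cR|$ and \eqref{slice} we get $K\le CE^{1/2}(E+K)^{1/2}+C\Theta E$. Hence $K\le C\Theta E$, and \eqref{slice} then bounds $\int|\sigma||b|$. By \eqref{comp},
\[
\int|b|^2d\omega_t=\int|b|^2(1-p\cdot\xi)\,d\mu_t-\int\chi\Div(|b|^2\xi)\le CE+CK .
\]
This completes the proof of \eqref{b2}.

For a smooth, time-independent $h\in L^2_\sigma$ we have $\int b\cdot h=\int\sigma\zeta$, where $\zeta=-(a\otimes\xi):\nabla\Delta^{-1}h$. For $j=0,1$,
\[
\|\zeta\|_{H^{j+1}}+\|\pt\zeta\|_{H^{j+1}}\le C\|h\|_{H^j}.
\]
We estimate the first term of \eqref{sig} either by $|\sigma|\le1$ or by \eqref{slice}, and the last by \eqref{tr} and \eqref{coer}. This gives
\[
\Big|\frac d{dt}\int b\cdot h\Big|\le C\min\big\{\|h\|_2,\,E^{1/2}\|h\|_{H^1}\big\}+C\Theta^{1/2}(\cD+E)^{1/2}\|h\|_2 .
\]
Since $\Theta,\cD\in L^1(0,T)$ and $E$ is bounded, $b\in W^{1,1}(0,T;L^2_\sigma)$. By density, for a.e. $t$ the same bound holds for $\int h\cdot\pt b$ and all $h\in H^1_\sigma$. The choice $h=z(t)$ gives \eqref{b3}.
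\end{proof}

\subsection{Conclusion}
Consider
\[
\widetilde E=E-\int y\cdot b+\frac12\|b\|_2^2=\frac12\|z\|_2^2+\int(1-p\cdot\xi)\,d\mu_t+E_{\rm bulk}.
\]
By \eqref{b1}, $E/C\le\widetilde E\le CE$, also at $t=0$. Test the equations for $v$ and $u$ with $b$, and use $\int\chi\,b\cdot\nabla\kappa=-\int\kappa\,b\cdot p\,d\mu_t$. Combining the result with \eqref{REI}, we get
\begin{equation}\label{final}
\begin{aligned}
\frac{d\widetilde E}{dt}\le{}&-\int\Sigma:Dz-\frac14\cD+CE+C\int|\sigma||y|-\int z\cdot\pt b\\
&-\int(v\otimes v-u\otimes u):\nabla b-\int(H-\kappa p)\cdot b\,d\mu_t+\int\sigma\,b\cdot\nabla\kappa .
\end{aligned}
\end{equation}

Call a term \emph{admissible} if its absolute value is bounded by the right side of \eqref{b3}. By \eqref{slice} and \eqref{b2}, $\int|\sigma||y|\le\int|\sigma||z|+\int|\sigma||b|$ is admissible. So are the last two terms of \eqref{final}, by \eqref{coer} and \eqref{b2}. Since $u$ and $b$ are bounded, $|v\otimes v-u\otimes u|\le C(|y|+|b|+|z|^2)$. The convective term is therefore bounded by
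\[
C\Big(\int|\sigma||y|+\|y\|_2\|\cR\|_2+\int|b||\nabla b|+\|z\|_2\|z\|_4\|\nabla b\|_4\Big),
\]
which is admissible.

It remains to treat the viscous term. We have
\[
\Sigma=\nu(\chi)Dz+\nu(\chi)\operatorname{sym}\cR+\sigma\big(\nu(\chi)\operatorname{sym}(a\otimes\xi)+(\nu_1-\nu_2)Du\big).
\]
Let $Du^+$ and $Du^-$ be the inner and outer traces of $Du$. Points with $\sigma=1$ lie in the outer phase and have $\nu(\chi)=\nu_1$. Points with $\sigma=-1$ lie in the inner phase and have $\nu(\chi)=\nu_2$. On the interface,
\[
\nu_1(Du^+-Du^-)+(\nu_1-\nu_2)Du^-=J=\nu_2(Du^+-Du^-)+(\nu_1-\nu_2)Du^+ .
\]
Since $Du$ is Lipschitz in each phase, it follows that
\[
\Sigma=\nu(\chi)Dz+\sigma J+O(|\cR|+|\sigma||\vartheta|).
\]
The squared $L^2$ norm of the remainder is at most $C\Theta E$. Using the symmetry of $J$, then $\Div z=0$, $J'\xi=0$ and \eqref{comp}, we find
\[
\int\sigma J:Dz=\int\sigma J':\nabla z=-\int\sigma\,z\cdot\Div J'-\int z\cdot J'(p-\xi)\,d\mu_t .
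\]
This holds for smooth $z$, and for $z\in H^1_\sigma$ by \eqref{tr}. The right side is admissible by \eqref{slice}, \eqref{tr} and \eqref{coer}.

Korn's identity and Young's inequality now turn \eqref{final} into
\[
\frac{d\widetilde E}{dt}\le-\frac{\min\{\nu_1,\nu_2\}}2\|\nabla z\|_2^2-\frac14\cD+C\Theta E+C(\Theta E)^{1/2}\big(\|\nabla z\|_2+\cD^{1/2}\big)\le C\Theta\widetilde E .
\]
By \eqref{DGi}, $\int_0^T\Theta\le T+(T+2)\cE(0)$. Gronwall's lemma gives the stability estimate.

If the data agree, then $E(0)=0$, so $E=0$ a.e. Thus $v=u$, $\chi=\bar\chi$, and $p=\xi$ holds $\mu_t$-a.e. By \eqref{comp}, $\xi\,\omega_t=\nabla\bar\chi$, which identifies $\mu_t$. Theorem \ref{thm3} is proved.\qed

\end{document}
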